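# The optimal well-posedness radius for the Stokes/Darcy–Forchheimer–Brinkman transmission problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kohr, Lanza de Cristoforis, Mikhailov and Wendland proved existence and local uniqueness for this transmission problem for data of size $O((k+|\beta|)^{-1})$. Here $k$ is the Forchheimer coefficient and $\beta$ is the convection coefficient. We prove existence and local uniqueness for data up to size $c\Lambda$, where
$$\Lambda=|\beta|^{-1}\big(1+\sqrt\alpha+k/|\beta|\big)^{1/2}$$
and $\alpha$ is the Darcy coefficient. Data of any prescribed size are therefore admissible when the drag is strong enough. We also prove that $\Lambda$ is the optimal order, on every Lipschitz domain with connected boundary and uniformly in $\alpha,k,\beta$. Finally, with an additional drag $\kappa|u|^2u$, we prove existence for all data when $\kappa\ge\beta^2/12$. The constant $1/12$ is sharp for the underlying a priori estimate.

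## 1. Introduction

### 1.1. The problem

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain with connected boundary $\Gamma$ and outer normal $\nu$, and put $\Omega_-=\mathbb R^3\setminus\overline\Omega$. Let $\mu>0$, and let $P\in L^\infty(\Gamma)^{3\times3}$ be symmetric and nonnegative. For $\alpha,k,\kappa\ge0$ and $\beta\in\mathbb R$, consider
$$
\begin{cases}
\Delta u_+-(\alpha+k|u_+|+\kappa|u_+|^2)u_+-\beta(u_+\cdot\nabla)u_+-\nabla\pi_+=f_+,\quad \operatorname{div}u_+=0&\text{in }\Omega,\\
\Delta u_--\nabla\pi_-=f_-,\quad \operatorname{div}u_-=0&\text{in }\Omega_-,\\
u_+-u_-=h,\qquad t_+-\mu t_-+\tfrac12P(u_++u_-)=g&\text{on }\Gamma .
\end{cases}\tag{1.1}
$$
Here $E(u)$ is the symmetric gradient and $t_\pm=(2E(u_\pm)-\pi_\pm I)\nu$. The tractions are understood weakly; see (2.1). **The case $\kappa=0$ is the problem of [1].**

Write $\mathcal H^1(G)=\{v\in L^6(G):\nabla v\in L^2(G)\}$ for $G=\Omega_-$ or $\mathbb R^3$, with norm $\|\nabla v\|_{L^2}$. This is the weighted Sobolev space of [1], with an equivalent norm. A *datum* is
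$$d=(f_+,f_-,h,g,u_\infty)\in (H^1(\Omega)^3)^*\times(\mathcal H^1(\Omega_-)^3)^*\times H^{1/2}(\Gamma)^3\times H^{-1/2}(\Gamma)^3\times\mathbb R^3,$$
and $\|d\|$ is the sum of the five norms. A *solution* is required to satisfy
$$(u_+,\pi_+,u_--u_\infty,\pi_-)\in\mathcal X:=H^1(\Omega)^3\times L^2(\Omega)\times\mathcal H^1(\Omega_-)^3\times L^2(\Omega_-).$$

Throughout, constants $c,C$, with or without subscripts, are positive and **depend only on $\Omega,\mu,P$**.

### 1.2. Previous results

Theorem 5.2 of [1] treats $\kappa=0$, $\alpha>0$. It gives $\zeta,\eta>0$ such that every datum with $\|d\|\le\zeta$ has exactly one solution of $\mathcal X$-norm at most $\eta$. For fixed $\alpha$, its proof produces $\zeta$ and $\eta$ of order $(|k|+|\beta|)^{-1}$. It also permits $k<0$; we consider only the physical sign.

Later work treats Robin-transmission problems [2], Riemannian manifolds [3], and anisotropic viscosities and $L^p$ spaces [4]. These nonlinear results also require small data. To my knowledge, the range in [1] is the best previously known for (1.1).

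The obstacle is the energy flux $\frac\beta2\int_\Gamma|u_+|^2u_+\cdot\nu$. It has no sign, and nothing on the Stokes side cancels it. Existence for large data is known for other problems:

- transmission problems with the Navier–Stokes system on both sides [5, 6];
- a one-domain model of coupled porous and clear flow [7];
- boundary conditions modified to compensate the flux [8].

These results do not cover (1.1). The same flux occurs for the Navier–Stokes system with traction boundary conditions. For that problem, Lanzendörfer and Hron [9] give radial and numerical examples of multiple solutions.

### 1.3. New results

For $\beta\neq0$ put
$$\Theta=1+\sqrt\alpha+\frac{k}{|\beta|},\qquad \Lambda=\frac{\Theta^{1/2}}{|\beta|}.$$
For $\beta=0$ put $\Lambda=\infty$.

**Theorem 1 (existence and uniqueness).** *Let $\kappa=0$. There are $c_0,c_1,C$ with the following property. If $D:=\|d\|\le c_0\Lambda$, then (1.1) has exactly one solution with $\|u_+\|_{H^1(\Omega)}\le c_1\Lambda$. It satisfies*
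$$\|u_+\|_{H^1(\Omega)}+\|u_--u_\infty\|_{\mathcal H^1(\Omega_-)}\le CD,\tag{1.2}$$
$$\|\pi_+\|_{L^2(\Omega)}+\|\pi_-\|_{L^2(\Omega_-)}\le CD\big(1+\sqrt\alpha+(kD)^{1/3}+|\beta|D\big).\tag{1.3}$$
*The velocity is a $C$-Lipschitz function of $d$, and the pressure is a continuous function of $d$.*

As $k\to\infty$, the admissible size of the data grows like $k^{1/2}$, whereas in [1] it decays like $k^{-1}$. An arbitrary datum is admissible as soon as
$$k\ge C|\beta|^3D^2\qquad\text{or}\qquad\alpha\ge C\beta^4D^4 .$$
For $D\le C/(k+|\beta|)$, the bounds (1.2)–(1.3) reduce to the linear estimate of [1].

The improvement does not come from leaving the pressure out of the uniqueness ball. For fixed $\alpha,\beta,D$, the full $\mathcal X$-norm of the solution is $O(k^{1/3})=o(\Lambda)$. So the existence and uniqueness statement of [1] holds verbatim with any prescribed $\zeta$ once $k$ is large.

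To state optimality, let $\zeta_*$ be the supremum of all $\zeta$ with this property: for some $\eta\in(0,\infty]$, every datum with $\|d\|\le\zeta$ has exactly one solution with $\|u_+\|_{H^1(\Omega)}\le\eta$.

**Theorem 2 (optimality on every domain).** *Let $\kappa=0$, and let $\Omega,\mu,P$ be arbitrary. There are $C_*,C$ such that the following hold for all $\alpha,k\ge0$ and $\beta\ne0$.*

*(a) Some datum with $\|d\|\le C_*\Lambda$ has two distinct solutions of $\mathcal X$-norm at most $C_*\Lambda$.*

*(b) $c_0\Lambda\le\zeta_*\le C\Lambda$.*

For the three-term drag law, existence needs no size restriction above an explicit threshold.

**Theorem 3 (the threshold $\beta^2/12$).** *Let $\alpha,k\ge0$ and $\beta\ne0$.*

*(a) If $\kappa\ge\beta^2/12$, then (1.1) has a solution for every datum. Every solution satisfies, with $D=\|d\|$,*
$$\|u_+\|_{H^1(\Omega)}+\|u_--u_\infty\|_{\mathcal H^1(\Omega_-)}\le C(D+\beta^2D^3).\tag{1.4}$$
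*If $D+\beta^2D^3\le c\Lambda$, the solution is unique among all solutions.*

*(b) If $0\le\kappa<\beta^2/12$, there are a ball $\Omega$, a number $\mu>0$ and a smooth symmetric $P\ge0$ such that (1.1) has a nonzero solution with $d=0$. In particular, (1.4) fails.*

Part (b) with $\kappa=0$ shows that uniqueness in [1] and in Theorem 1 cannot in general be extended to all solutions, even for zero data. We do not decide whether existence alone holds for all data when $\kappa<\beta^2/12$.

Using cubic damping to dominate convection is familiar for Dirichlet and periodic problems [10, 11]. Detecting non-uniqueness through a change of Leray–Schauder index is also classical; see [12]. The ingredients specific to this paper are:

- a weighted trace inequality (Lemma 3.1);
- an index change produced by a thin layer at the interface (Proposition 4.2);
- a local solution whose stress-power flux has a sink (§5.2).

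Standard facts about the Stokes system are taken from [13, 14], and those about degree from [15].

## 2. Reduction to one equation

Let $W=\mathcal H^1(\mathbb R^3)^3$ with norm $\|w\|=\|\nabla w\|_{L^2(\mathbb R^3)}$, and let $V=\{w\in W:\operatorname{div}w=0\}$. The space $\mathcal V$ of smooth, compactly supported, divergence-free fields is dense in $V$. We abbreviate
$$|w|_1=\|w\|_{H^1(\Omega)},\qquad \|w\|_p=\|w\|_{L^p(\Omega)}.$$
The Sobolev and trace theorems give $\|w\|_6+\|w\|_{L^4(\Gamma)}\le C|w|_1\le C\|w\|$.

By the Green formulas that define $t_\pm$ in [1, §§2.3–2.4], problem (1.1) means the following. We have $\operatorname{div}u_\pm=0$ and $u_+-u_-=h$ on $\Gamma$, and for all $\varphi\in W$,
$$
\begin{aligned}
&\int_\Omega\Big(2E(u_+):E(\varphi)-\pi_+\operatorname{div}\varphi+\big[(\alpha+k|u_+|+\kappa|u_+|^2)u_++\beta(u_+\cdot\nabla)u_+\big]\cdot\varphi\Big)\\
&\quad+\mu\int_{\Omega_-}\big(2E(u_-):E(\varphi)-\pi_-\operatorname{div}\varphi\big)+\frac12\int_\Gamma P(u_++u_-)\cdot\varphi
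=\langle g,\varphi\rangle-\langle f_+,\varphi\rangle-\mu\langle f_-,\varphi\rangle .
\end{aligned}\tag{2.1}
$$

Define $T=A+N:V\to W^*$ by
$$\langle Au,\varphi\rangle=2\int_\Omega E(u):E(\varphi)+2\mu\int_{\Omega_-}E(u):E(\varphi)+\alpha\int_\Omega u\cdot\varphi+\int_\Gamma Pu\cdot\varphi,$$
$$\langle N(u),\varphi\rangle=\int_\Omega\big(k|u|u+\kappa|u|^2u+\beta(u\cdot\nabla)u\big)\cdot\varphi .$$
The map $T$ is continuous. For $w\in W$ we have
$$2\|E(w)\|_{L^2(\mathbb R^3)}^2=\|w\|^2+\|\operatorname{div}w\|^2_{L^2(\mathbb R^3)}.\tag{2.2}$$
Hence, with $\mu_0=\min(1,\mu)$,
$$\langle Aw,w\rangle\ge\mu_0[w]^2,\qquad [w]^2:=\|w\|^2+\alpha\|w\|_2^2.\tag{2.3}$$

**Removing the jump.** There is a divergence-free $\ell\in\mathcal H^1(\Omega_-)^3$ with trace $h+u_\infty$, depending linearly and boundedly on this trace. To construct it, fix $x_1\in\Omega$ and subtract a multiple of $(x-x_1)/|x-x_1|^3$ to remove the flux. Then extend the remainder, by Bogovskiĭ's theorem, to a divergence-free field in $\Omega_-\cap B_R$ vanishing on $\partial B_R$, where $B_R\supset\overline\Omega$.

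Put
$$(u,p)=(u_+,\pi_+)\ \text{ in }\Omega,\qquad (u,p)=(u_--u_\infty+\ell,\ \mu\pi_-)\ \text{ in }\Omega_-.$$
Then (1.1) is equivalent to finding $u\in V$ and $p\in L^2(\mathbb R^3)$ with
$$\langle T(u)-F,\varphi\rangle=\int_{\mathbb R^3}p\operatorname{div}\varphi\qquad(\varphi\in W),$$
where
$$\langle F,\varphi\rangle=\langle g,\varphi\rangle-\langle f_+,\varphi\rangle-\mu\langle f_-,\varphi\rangle+2\mu\int_{\Omega_-}E(\ell):E(\varphi)+\frac12\int_\Gamma Ph\cdot\varphi .$$
The map $d\mapsto F$ is linear, and $\|F\|_{W^*}\le C\|d\|$.

The operator $\operatorname{div}:W\to L^2(\mathbb R^3)$ has kernel $V$ and the isometric right inverse $\nabla\Delta^{-1}$. Solutions of (1.1) therefore correspond bijectively to solutions $u\in V$ of
$$T(u)=F\quad\text{in }V^*,\tag{2.4}$$
and $p$ is a linear function of $T(u)-F$ with
$$\|p\|_{L^2(\mathbb R^3)}\le\|T(u)-F\|_{W^*}.\tag{2.5}$$

Conversely, **every $F\in W^*$ comes from a datum** with $h=g=0$, $u_\infty=0$ and $\|d\|\le C\|F\|_{W^*}$. Indeed, write $\langle F,\varphi\rangle=\int\nabla\psi:\nabla\varphi$ with $\psi\in W$, and split the integral over $\Omega$ and $\Omega_-$ to define $f_\pm$.

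**Lemma 2.1.** *Let $r>0$. If $\langle T(u)-F,u\rangle\ge0$ for all $u\in V$ with $\|u\|=r$, then (2.4) has a solution with $\|u\|\le r$.*

*Proof.* Take increasing finite-dimensional subspaces $V_n$ with dense union in $V$. Brouwer's theorem gives $u_n\in V_n$ with $\|u_n\|\le r$ and $T(u_n)=F$ on $V_n$. A subsequence converges to some $u$ weakly in $V$ and strongly in $L^4(\Omega)$. This implies $\langle T(u_n),\varphi\rangle\to\langle T(u),\varphi\rangle$ for each $\varphi\in V$. ∎

## 3. Proof of Theorem 1

**Lemma 3.1.** *Let $z,w\in H^1(\Omega)^3$ and $I(z,w)=\int_\Omega|z||w|^2$. For every $\delta>0$,*
$$\int_\Gamma|z||w|^2+2\int_\Omega|z||w||\nabla w|\le\delta^{-1}I(z,w)+C\delta^{1/2}|z|_1|w|_1^2 .\tag{3.1}$$

*Proof.* Write $I=I(z,w)$. It suffices to prove (3.1) with $C\delta^{-1}I$ in place of $\delta^{-1}I$, and then to rescale $\delta$.

For the volume term, write $|z|^2|w|^2=(|z||w|^2)^{2/3}(|z|^4|w|^2)^{1/3}$. Hölder's inequality gives
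$$\int_\Omega|z||w||\nabla w|\le I^{1/3}\|z\|_6^{2/3}\|w\|_6^{1/3}\|\nabla w\|_2\le C(\delta^{-1}I)^{1/3}\big(\delta^{1/2}|z|_1|w|_1^2\big)^{2/3}.$$
Young's inequality gives the required bound.

For the boundary term, cover $\Gamma$ by finitely many Lipschitz graphs $x_3=\gamma(x')$, $x'\in O$, in suitable coordinates. Here $O$ is a disc, and $(x',\gamma(x')-t)\in\Omega$ for $0<t<2t_0$. Put $z_t(x')=z(x',\gamma(x')-t)$. For $0\le t\le t_0$, the trace theorem and integration in $t$ give
$$\|z_t\|_{L^4(O)}\le C|z|_1,\qquad\|z_t-z_0\|_{L^2(O)}\le t^{1/2}|z|_1,$$
and likewise for $w$. Consequently, with all norms taken over $O$,
$$
\begin{aligned}
\int_O|z_0||w_0|^2-\int_O|z_t||w_t|^2
&\le\|z_0-z_t\|_{L^2}\|w_0\|_{L^4}^2+\|z_t\|_{L^4}\|w_0-w_t\|_{L^2}\big(\|w_0\|_{L^4}+\|w_t\|_{L^4}\big)\\
&\le Ct^{1/2}|z|_1|w|_1^2 .
\end{aligned}
$$
If $\delta\le t_0$, average over $t\in(0,\delta)$ and sum over the patches. If $\delta>t_0$, use $\int_\Gamma|z||w|^2\le C|z|_1|w|_1^2$. ∎

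**Proposition 3.2.** *There is $c_1$ with the following property. Let $\kappa\ge0$ and $u,v\in V$. Put $w=u-v$ and $z=(u+v)/2$. If $|z|_1\le c_1\Lambda$, then*
$$\langle T(u)-T(v),w\rangle\ge\frac{\mu_0}2[w]^2+\frac k2I(z,w).\tag{3.2}$$

*Proof.* The map $\xi\mapsto|\xi|^2\xi$ is monotone. Also, pointwise,
$$(|u|u-|v|v)\cdot w=\tfrac12(|u|+|v|)\big(|w|^2+(|u|-|v|)^2\big)\ge|z||w|^2.$$
Since $(u\cdot\nabla)u-(v\cdot\nabla)v=(z\cdot\nabla)w+(w\cdot\nabla)z$, inequality (2.3) gives
$$\langle T(u)-T(v),w\rangle\ge\mu_0[w]^2+kI(z,w)+\beta Q,\qquad Q=\int_\Omega\big((z\cdot\nabla)w+(w\cdot\nabla)z\big)\cdot w .$$
This proves the claim if $\beta=0$. For $\beta\ne0$ we bound $Q$ in two ways.

First, $\operatorname{div}w=0$ gives
$$\int_\Omega((w\cdot\nabla)z)\cdot w=\int_\Gamma(w\cdot\nu)(z\cdot w)-\int_\Omega((w\cdot\nabla)w)\cdot z.$$
So $|Q|$ is at most the left side of (3.1). If $k>0$, the choice $\delta=2|\beta|/k$ yields
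$$|\beta Q|\le\frac k2I(z,w)+C|\beta|^{3/2}k^{-1/2}|z|_1[w]^2.\tag{3.3}$$

Second, interpolation between $L^2$ and $L^6$ gives
$$|Q|\le\|z\|_6\|\nabla w\|_2\|w\|_3+\|\nabla z\|_2\|w\|_4^2\le C|z|_1\|w\|_2^{1/2}\|w\|^{3/2}.$$
Since $\|w\|_2\le C(1+\alpha)^{-1/2}[w]$, we obtain
$$|\beta Q|\le C|\beta|(1+\alpha)^{-1/4}|z|_1[w]^2.\tag{3.4}$$

Now $\Lambda\le2\max\{k^{1/2}|\beta|^{-3/2},\,(1+\alpha)^{1/4}|\beta|^{-1}\}$. The better of (3.3) and (3.4) therefore gives
$$|\beta Q|\le\frac k2I(z,w)+C\Lambda^{-1}|z|_1[w]^2.$$
Take $c_1=\mu_0/(2C)$. ∎

*Proof of Theorem 1.* Taking $v=0$ in (3.2) gives
$$\langle T(u),u\rangle\ge\frac{\mu_0}2[u]^2+\frac k4\|u\|_3^3\qquad\text{if }|u|_1\le c_1\Lambda.\tag{3.5}$$
Let $r=2\|F\|_{W^*}/\mu_0\le CD$. If $c_0$ is small enough, $\|u\|\le r$ implies $|u|_1\le c_1\Lambda$. By (3.5) and Lemma 2.1, equation (2.4) has a solution with $\|u\|\le r$. (If $r=0$, take $u=0$.) This proves existence and (1.2).

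Let $u,v$ solve (2.4) with right sides $F,F'$, and suppose $|u|_1,|v|_1\le c_1\Lambda$. Then (3.2) gives
$$\|u-v\|\le 2\mu_0^{-1}\|F-F'\|_{W^*}.$$
This proves uniqueness and Lipschitz dependence of the velocity. Continuity of the pressure follows from (2.5) and the continuity of $T$.

Finally, (3.5) gives $[u]^2+k\|u\|_3^3\le CD^2$. Therefore
$$\|T(u)\|_{W^*}\le C\big(\|u\|+\alpha\|u\|_2+k\|u\|_3^2+|\beta|\|u\|^2\big)\le C\big(D+\sqrt\alpha D+k^{1/3}D^{4/3}+|\beta|D^2\big).$$
Together with (2.5), this proves (1.3). ∎

## 4. Proof of Theorem 2

In this section $\kappa=0$ and $\beta\ne0$. We first construct a field at which the linearized problem for a flat interface has index $-1$. We then transplant it to $\Gamma$ at a length scale of order $1/\Theta$.

### 4.1. The index

Let $K$ be a compact linear operator on a real Hilbert space, with $I+K$ invertible. Its Leray–Schauder index is $\operatorname{ind}(I+K)=(-1)^n$, where $n$ is the total algebraic multiplicity of the eigenvalues of $K$ in $(-\infty,-1)$. We use these standard facts.

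- The index is multiplicative and locally constant in the operator norm. It equals $1$ if $\|K\|<1$.
- If $X,Y$ are bounded and $Y$ is compact, then $XY$ and $YX$ have the same nonzero eigenvalues, with the same algebraic multiplicities.
- If $\Phi$ is a $C^1$ compact perturbation of the identity and $\Phi'(u)$ is invertible, then the local degree of $\Phi$ at $u$ equals $\operatorname{ind}\Phi'(u)$.

The phrase "has index $-1$" will include invertibility.

**Lemma 4.1.** *Let $\Phi$ be a $C^1$ compact perturbation of the identity. Suppose that $\Phi'(0)=I$ and that $\Phi'(u_1)$ has index $-1$. Then there is $t\in[0,1]$ such that $\Phi$ is not injective on any neighbourhood of $tu_1$.*

*Proof.* Suppose $\Phi$ is injective on the closure of an open ball $B$. Then $\Phi(B)$ is connected and disjoint from $\Phi(\partial B)$. Thus $\deg(\Phi,B,\Phi(u))$ is independent of $u\in B$. By excision it equals the local degree at $u$.

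If the lemma failed, the local degree would be locally constant along the segment $[0,u_1]$, hence constant. But it is $1$ at $0$ and $-1$ at $u_1$. ∎

### 4.2. A flat interface

Let $H=\{x_3<0\}$ and $\Sigma=\partial H$. For $m\in\mathcal V$, define $A_H,B_m:V\to V^*$ by
$$\langle A_Hw,\varphi\rangle=2\int_HE(w):E(\varphi)+2\mu\int_{\mathbb R^3\setminus H}E(w):E(\varphi),$$
$$\langle B_mw,\varphi\rangle=b_m(w,\varphi):=\int_H\big((m\cdot\nabla)w+(w\cdot\nabla)m\big)\cdot\varphi .$$
The operator $A_H$ is symmetric and invertible, and $B_m$ is compact by Rellich's theorem. Integration by parts gives
$$b_m(w,\varphi)=-2\int_Hm\cdot E(\varphi)w+\int_\Sigma(m_3w+w_3m)\cdot\varphi .\tag{4.1}$$

**Proposition 4.2.** *There is $m\in\mathcal V$, depending only on $\mu$, such that $I+A_H^{-1}B_m$ has index $-1$.*

*Proof.* **Step 1: forces on the plane.** Let
$$\mathcal G(x)=\frac1{8\pi}\Big(\frac I{|x|}+\frac{x\otimes x}{|x|^3}\Big),\qquad G^j_y(x)=\frac2{1+\mu}\,\mathcal G(x-y)e_j\quad(y\in\Sigma).$$
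Consider the Stokes single layer $v=\int_\Sigma\mathcal G(\cdot-y)\sigma(y)\,dy$ with $\sigma\in C_c^\infty(\Sigma)^3$. It belongs to $V$.

The traction kernel of $v$ contains the factor $(x-y)\cdot e_3$, which vanishes for $x,y\in\Sigma$. By the classical jump relations, the two tractions of $v$ on $\Sigma$ are therefore $\pm\sigma/2$. Hence, for $\varphi\in V$,
$$2\int_HE(v):E(\varphi)=2\int_{\mathbb R^3\setminus H}E(v):E(\varphi)=\frac12\int_\Sigma\sigma\cdot\varphi .$$
It follows that $A_H^{-1}$ maps the functional $\varphi\mapsto\int_\Sigma\sigma\cdot\varphi$ to the field
$$\sum_j\int_\Sigma G_y^j\,\sigma_j(y)\,dy.\tag{4.2}$$
Since $\mathcal G_{31}$ vanishes on $\Sigma\setminus\{0\}$, a force on $\Sigma$ parallel to $e_1$ produces no normal velocity on $\Sigma$.

**Step 2: coupling tangential force to normal velocity.** Let $O$ be the ball of radius $1/2$ about $-e_3$, and let $U\in\mathcal V$ be supported in $O$. Then $b_U$ is a bounded bilinear form on $H^1(O)^3$. In particular $B_Uw:=b_U(w,\cdot)\in V^*$ is defined for every $w\in H^1(O)^3$.

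Suppose $\|A_H^{-1}B_U\|<1$, so that $L=A_H+B_U$ is invertible. For $x,y\in\Sigma$ set
$$K(x,y)=-b_U(G^1_y,G^3_x)+b_U(L^{-1}B_UG^1_y,G^3_x).$$
This function is continuous, because $y\mapsto G^j_y$ is continuous from $\Sigma$ to $H^1(O)^3$.

We can choose $U$ so that $K(0,0)\ne0$. Indeed,
$$E(\mathcal Ge_3)=\frac{x_3}{8\pi|x|^3}\Big(I-3\frac{x\otimes x}{|x|^2}\Big).$$
By (4.1), $b_U(G_0^1,G_0^3)$ is thus a fixed nonzero multiple of $\int U\cdot Z$, where
$$Z(x)=\frac{x_3}{|x|^4}\Big(e_1-5\frac{x_1x}{|x|^2}\Big).$$
At $x=-e_3$ we have $\partial_3Z_1=-3$ and $\partial_1Z_3=-5$. So $\operatorname{curl}Z\not\equiv0$ in $O$, and there is $U_0=\operatorname{curl}\Psi$, with $\Psi\in C_c^\infty(O)^3$, such that $\int U_0\cdot Z\neq0$. For $U=sU_0$,
$$K(0,0)=-s\,b_{U_0}(G_0^1,G_0^3)+O(s^2).$$
Fix a small $s>0$ for which this is nonzero and $\|A_H^{-1}B_U\|<1$. Put $\lambda=-2/K(0,0)$.

**Step 3: an operator close to a reflection.** Choose $0\le\rho\in C_c^\infty(\Sigma)$ with $\int\rho=1$, supported so close to $0$ that
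$$|\lambda K(x,y)+2|\le\tfrac12\qquad(x,y\in\operatorname{supp}\rho).\tag{4.3}$$
Let $\mathcal L=L^2(\Sigma,\rho\,dx')$. Let $Y_j:V\to\mathcal L$ be the compact operator $Y_jw=w_j|_\Sigma$, with transpose $Y_j^*:\mathcal L\to V^*$.

We claim that $Y_3L^{-1}Y_1^*$ is the integral operator on $\mathcal L$ with kernel $K$. For smooth $a,a'$, formula (4.2) gives
$$w:=A_H^{-1}Y_1^*a=\int G_y^1\,a(y)\rho(y)\,dy,\qquad \varphi:=A_H^{-1}Y_3^*a'=\int G_x^3\,a'(x)\rho(x)\,dx .$$
By Step 1, $Y_3w=0$. Use the symmetry of $A_H$ and the identity
$$L^{-1}=A_H^{-1}-A_H^{-1}B_UA_H^{-1}+A_H^{-1}B_UL^{-1}B_UA_H^{-1}.$$
They give
$$(Y_3L^{-1}Y_1^*a,a')_{\mathcal L}=-b_U(w,\varphi)+b_U(L^{-1}B_Uw,\varphi)=\iint K(x,y)a(y)a'(x)\rho(y)\rho(x)\,dy\,dx .$$
The claim follows by density.

Let $M$ be the orthogonal projection of $\mathcal L$ onto the constants. By (4.3), the operator $I+\lambda Y_3L^{-1}Y_1^*$ is within distance $1/2$ of $I-2M$. The latter is an isometry of index $-1$, so the segment joining the two operators consists of invertible operators. Thus $I+\lambda Y_3L^{-1}Y_1^*$ has index $-1$, and so does $I+\lambda L^{-1}Y_1^*Y_3$. Therefore
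$$I+A_H^{-1}(B_U+\lambda Y_1^*Y_3)=(I+A_H^{-1}B_U)(I+\lambda L^{-1}Y_1^*Y_3)\tag{4.4}$$
has index $-1$.

**Step 4: a thin layer.** Take $\chi\in C_c^\infty(\mathbb R)$ with $\chi(0)=0$ and $\chi'(0)=1$. Put
$$\psi_\varepsilon=\varepsilon\rho(x')\chi(x_3/\varepsilon),\qquad m^\varepsilon=(\partial_3\psi_\varepsilon,\,0,\,-\partial_1\psi_\varepsilon)\in\mathcal V.$$
Then $m^\varepsilon=\rho e_1$ on $\Sigma$, and $m^\varepsilon\to0$ in $L^3(\mathbb R^3)$ as $\varepsilon\to0$. By (4.1),
$$\|B_{m^\varepsilon}-Y_1^*Y_3\|\le C\|m^\varepsilon\|_{L^3(\mathbb R^3)}\to0.$$
For $m=U+\lambda m^\varepsilon$, the operator $I+A_H^{-1}B_m$ thus converges in norm to (4.4). It has index $-1$ when $\varepsilon$ is small. ∎

### 4.3. Transplanting to a Lipschitz interface

By Rademacher's theorem, a local graph function of $\Gamma$ is differentiable at some point. After a rigid motion, we may assume that this point is $0\in\Gamma$ and that
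$$\mathbf 1_{\Omega/\delta}\to\mathbf 1_H\quad\text{a.e. as }\delta\to0.\tag{4.5}$$
Let $S_\delta w(x)=\delta^{-1/2}w(x/\delta)$; this is an isometry of $V$. With $m$ from Proposition 4.2, put
$$m_\delta(x)=(\beta\delta)^{-1}m(x/\delta).$$

Regard $A$ as an isomorphism $V\to V^*$, and let $\Phi=A^{-1}T=I+A^{-1}N$. The map $N$ is $C^1$ from $V$ to $L^{3/2}(\Omega)^3$, because $\xi\mapsto|\xi|\xi$ has a Lipschitz derivative. It is bounded on bounded sets, and $L^{3/2}(\Omega)^3$ maps compactly into $V^*$. Thus $\Phi$ is a $C^1$ compact perturbation of the identity, with $\Phi'(0)=I$.

**Lemma 4.3.** *There is $\delta_0\in(0,1]$, depending only on $\Omega,\mu,P$, such that $\Phi'(m_\delta)$ has index $-1$ whenever $0<\delta\Theta\le\delta_0$.*

*Proof.* Consider any sequence of parameters $(\alpha,k,\beta,\delta)$ along which $\delta\Theta\to0$. Then $\delta$, $\alpha\delta^2$ and $k\delta/|\beta|$ all tend to $0$. It suffices to show that along this sequence
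$$S_\delta^{-1}\Phi'(m_\delta)S_\delta\to I+A_H^{-1}B_m\quad\text{in operator norm}.\tag{4.6}$$

A change of variables shows that the left side is $I+A_\delta^{-1}(B^\delta+R_\delta)$, where
$$
\begin{aligned}
\langle A_\delta w,\varphi\rangle&=2\int_{\Omega/\delta}E(w):E(\varphi)+2\mu\int_{\Omega_-/\delta}E(w):E(\varphi)+\alpha\delta^2\int_{\Omega/\delta}w\cdot\varphi+\int_\Gamma PS_\delta w\cdot S_\delta\varphi,\\
\langle B^\delta w,\varphi\rangle&=\int_{\Omega/\delta}\big((m\cdot\nabla)w+(w\cdot\nabla)m\big)\cdot\varphi,\\
\langle R_\delta w,\varphi\rangle&=\frac{k\delta}{|\beta|}\int_{\Omega/\delta}\Big(|m|w+\frac{(m\cdot w)m}{|m|}\Big)\cdot\varphi .
\end{aligned}
$$
The last integrand is $0$ where $m=0$. Since $m\in L^{3/2}(\mathbb R^3)$, we have $\|R_\delta\|\to0$. With $\omega_\delta=\mathbf 1_{\Omega/\delta}-\mathbf 1_H$, (4.5) and dominated convergence give
$$\|B^\delta-B_m\|\le C\big(\|\omega_\delta m\|_{L^3(\mathbb R^3)}+\|\omega_\delta\nabla m\|_{L^{3/2}(\mathbb R^3)}\big)\to0 .$$

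Next, for fixed $\psi\in\mathcal V$ we have $A_\delta\psi\to A_H\psi$ in $V^*$. For the volume terms this follows from (4.5) and $\alpha\delta^2\to0$. For the surface term, use that $\Gamma\cap B_r$ has area at most $Cr^2$. This gives
$$\Big|\int_\Gamma PS_\delta\psi\cdot S_\delta\varphi\Big|\le C\|S_\delta\psi\|_{L^{4/3}(\Gamma)}\|\varphi\|=O(\delta)\|\varphi\|.$$

By (2.3), $\|A_\delta^{-1}\|\le1/\mu_0$. Hence
$$A_\delta^{-1}A_H\psi-\psi=A_\delta^{-1}(A_H-A_\delta)\psi\to0 .$$
By density, $A_\delta^{-1}\to A_H^{-1}$ pointwise on $V^*$. Since $B_m$ is compact, $A_\delta^{-1}B_m\to A_H^{-1}B_m$ in norm. This proves (4.6). ∎

### 4.4. Conclusion of the proof

**(a)** Take $\delta=\delta_0/\Theta$. Lemmas 4.1 and 4.3 give $u_*=tm_\delta$, with $t\in[0,1]$, such that every neighbourhood of $u_*$ contains points $u\ne v$ with $T(u)=T(v)$ in $V^*$.

By scaling, $\|u_*\|\le C|\beta|^{-1}\delta^{-1/2}\le C\Lambda$. Also
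$$
\begin{aligned}
\|T(u_*)\|_{W^*}&\le C\big(\|m_\delta\|+\alpha\|m_\delta\|_{6/5}+k\|m_\delta\|_{12/5}^2+|\beta|\,\|m_\delta\|_3\|m_\delta\|\big)\\
&\le C|\beta|^{-1}\delta^{-1/2}\big(1+\alpha\delta^2+k\delta/|\beta|\big)\le C\Lambda .
\end{aligned}
$$
Since $T:V\to W^*$ is continuous, we may choose $u,v$ so that $\|u\|$, $\|v\|$, $\|T(u)\|_{W^*}$ and $\|T(v)\|_{W^*}$ are all at most $C\Lambda$.

Put $F=T(u)\in W^*$. By §2, $F$ comes from a datum of norm at most $C\Lambda$. Both $u$ and $v$ solve (2.4). By (2.5), their pressures have norm at most $C\Lambda$. This proves (a).

**(b)** The lower bound is Theorem 1. For the upper bound, we construct a datum of norm at most $C\Lambda$ that has no solution with $|u_+|_1\le C_*\Lambda$.

Fix a ball $B(x_1,\delta_1)\subset\Omega$ with $\delta_1\le1$. Fix $\psi\in\mathcal V$ supported in the unit ball, with $\|\psi\|=1$. Put $\delta=\delta_1/\Theta$ and $\varphi=(S_\delta\psi)(\cdot-x_1)$. If $u\in V$ and $|u|_1\le C_*\Lambda$, Hölder's inequality gives
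$$|\langle T(u),\varphi\rangle|\le C\big((1+\alpha\delta^2)|u|_1+(k\delta^{3/2}+|\beta|\delta^{1/2})|u|_1^2\big)\le C_2\Lambda .$$
Here we used that $\alpha\delta^2$, $k\delta^{3/2}\Lambda$ and $|\beta|\delta^{1/2}\Lambda$ are at most $1$.

Define $\langle F,w\rangle=2C_2\Lambda\int\nabla\varphi:\nabla w$. Then $\langle F,\varphi\rangle=2C_2\Lambda$, so (2.4) has no solution with $|u|_1\le C_*\Lambda$. This $F$ comes from a datum of norm at most $C_3\Lambda$.

Now let $\zeta\ge\max(C_*,C_3)\Lambda$. If $\eta\le C_*\Lambda$, existence fails for the datum just constructed. If $\eta\ge C_*\Lambda$, uniqueness fails by (a). Hence $\zeta_*\le\max(C_*,C_3)\Lambda$. ∎

The same argument gives the upper bound when the uniqueness ball is measured in the $\mathcal X$-norm.

## 5. Proof of Theorem 3

### 5.1. The case $\kappa\ge\beta^2/12$

Every eigenvalue of a symmetric trace-free $3\times3$ matrix $E$ has modulus at most $\sqrt{2/3}\,|E|$, where $|E|$ is the Frobenius norm. Also $((u\cdot\nabla)u)\cdot u=u\cdot E(u)u$. For $u\in V$ we therefore have, pointwise,
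$$2|E(u)|^2+\beta((u\cdot\nabla)u)\cdot u+\kappa|u|^4\ge2\Big(|E(u)|-\frac{|\beta|}{\sqrt{24}}|u|^2\Big)^2\ge0 .$$
Writing $e=\langle T(u),u\rangle$, we conclude that
$$e\ge2\mu\|E(u)\|^2_{L^2(\Omega_-)}.\tag{5.1}$$

The exterior strain controls the trace:
$$\|u\|_{L^3(\Gamma)}\le C\|E(u)\|_{L^2(\Omega_-)}.\tag{5.2}$$
To see this, apply Korn's inequality on the connected Lipschitz domain $G=\Omega_-\cap B_R$. It gives an infinitesimal rigid motion $\varrho$ with $\|u-\varrho\|_{H^1(G)}\le C\|E(u)\|_{L^2(G)}$. Extend $u-\varrho$ into $\Omega$ by a bounded $H^1$ extension operator, and add back $\varrho$. This gives $\tilde u\in W$ with $\tilde u=u$ in $\Omega_-$ and $\|E(\tilde u)\|_{L^2(\mathbb R^3)}\le C\|E(u)\|_{L^2(\Omega_-)}$. Identity (2.2) and the trace theorem give (5.2).

Now use $\int_\Omega((u\cdot\nabla)u)\cdot u=\frac12\int_\Gamma|u|^2u\cdot\nu$ together with (2.3), (5.1) and (5.2). For every $u\in V$,
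$$\mu_0\|u\|^2\le e+\tfrac12|\beta|\,\|u\|_{L^3(\Gamma)}^3\le e+C|\beta|e^{3/2}.$$

Suppose $\langle T(u)-F,u\rangle\le0$. Then $0\le e\le CD\|u\|$, so
$$\|u\|^2\le CD\|u\|+C|\beta|D^{3/2}\|u\|^{3/2}.$$
It follows that $\|u\|\le C(D+\beta^2D^3)$.

This proves (1.4) for every solution. It also verifies the hypothesis of Lemma 2.1 on every sphere of larger radius, so a solution exists. If $D+\beta^2D^3\le c\Lambda$ with $c$ small, all solutions satisfy $|u|_1\le c_1\Lambda$. They then coincide by Proposition 3.2. This proves (a).

### 5.2. The case $\kappa<\beta^2/12$

We construct a solution of the homogeneous interior system in a small ball such that $u\cdot t_+<0$ on the whole boundary. We then choose $P$ to balance the tractions.

**Parameters.** Put $R(q)=\alpha q+kq^2+\kappa q^3$. Choose $q>0$ so large that $qR(q)<\beta^2q^4/12$. Define $s$, $\theta$ and $a$ by
$$s=\frac{\beta q^2}{12},\qquad 3\theta=\frac{\beta^2q^4}{12}-qR(q)>0,\qquad aq=6s^2+\theta .$$
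Then
$$12s^2+qR(q)-2\beta sq^2=-3\theta.\tag{5.3}$$

**A local solution.** Write
$$n(u)=(\alpha+k|u|+\kappa|u|^2)u+\beta(u\cdot\nabla)u,\qquad \Delta'=\partial_2^2+\partial_3^2.$$
Consider the system
$$
\begin{aligned}
\partial_1^2u_1&=-\partial_1(\partial_2u_2+\partial_3u_3),\\
\partial_1^2u_j&=\partial_j\pi-\Delta'u_j+n_j(u)\qquad(j=2,3),\\
\partial_1\pi&=-\partial_1(\partial_2u_2+\partial_3u_3)+\Delta'u_1-n_1(u),
\end{aligned}\tag{5.4}
$$
with the following Cauchy data on $x_1=0$:
$$u=\Big(q-\frac a2(x_2^2+x_3^2),\ sx_2,\ sx_3\Big),\qquad\partial_1u=(-2s,0,0),\qquad\pi=-4s .$$

The system is in Kovalevskaya normal form, of order two in $u$ and order one in $\pi$. That is, the right sides contain derivatives of each unknown only up to its order, and with fewer $x_1$-derivatives than that order. The right sides are analytic near the data at the origin, since $u(0)=qe_1\neq0$. The Cauchy–Kovalevskaya theorem [16, §2] gives an analytic solution near $0$.

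The first equation says $\partial_1\operatorname{div}u=0$, and $\operatorname{div}u=0$ on $x_1=0$. So, near $0$,
$$\operatorname{div}u=0,\qquad\Delta u-n(u)-\nabla\pi=0 .$$

**The stress-power flux.** Let $\sigma=2E(u)-\pi I$ and $J=\sigma u$. At the origin,
$$\nabla u=\operatorname{diag}(-2s,s,s),\qquad\sigma=\operatorname{diag}(0,6s,6s),\qquad n(u)=(R(q)-2\beta sq)e_1 .$$
In particular $J(0)=0$.

By the Cauchy data and (5.4), all second derivatives of $u$ vanish at $0$ except $\partial_2^2u_1=\partial_3^2u_1=-a$. Moreover,
$$\nabla\pi(0)=\big(-2a-R(q)+2\beta sq\big)e_1 .$$
At the origin we have
$$\partial_lJ_i=q\big(\partial_l\partial_iu_1+\partial_l\partial_1u_i-\delta_{i1}\partial_l\pi\big)+\sum_j\sigma_{ij}\partial_lu_j .$$
The off-diagonal entries vanish. By the choice of $a$ and by (5.3), the diagonal entries are
$$\partial_2J_2=\partial_3J_3=6s^2-aq=-\theta,\qquad \partial_1J_1=2aq+qR(q)-2\beta sq^2=-\theta .$$
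Thus $J(x)=-\theta x+O(|x|^2)$.

Fix $r>0$ small, and take $\Omega=B_r(0)$ and $(u_+,\pi_+)=(u,\pi)$. Since $\sigma$ is symmetric,
$$u_+\cdot t_+=J\cdot\nu=-\theta r+O(r^2)<0\quad\text{everywhere on }\Gamma.\tag{5.5}$$

**The exterior flow and the matrix $P$.** Let $(u_-,\pi_-)\in\mathcal H^1(\Omega_-)^3\times L^2(\Omega_-)$ solve the homogeneous exterior Stokes system with $u_-=u_+$ on $\Gamma$. This solution exists and is smooth up to the sphere $\Gamma$ [13, Chapters IV–V]. It does not depend on $\mu$.

By (5.5), for all sufficiently small $\mu>0$ the smooth field $\tau=\mu t_--t_+$ satisfies $\tau\cdot u_+>0$ on $\Gamma$. Set
$$P=\frac{\tau\otimes\tau}{\tau\cdot u_+}.$$
This matrix is smooth, symmetric and nonnegative, and $Pu_+=\tau$. Therefore
$$t_+-\mu t_-+\tfrac12P(u_++u_-)=0\quad\text{on }\Gamma .$$
We have obtained a solution of (1.1) with $d=0$ and $u_+(0)=qe_1\ne0$. This proves (b). ∎
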